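\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Monochromatic connected partitions of complete hypergraphs]
{The Fujita--Furuya--Gy\'arf\'as--T\'oth partition problem for complete hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that partitioning an $r$-colored complete $k$-uniform hypergraph into monochromatic connected sets can require $r-k+1$ parts, for all $r\ge k\ge 3$. We also show that $r-k+2$ parts suffice when the number of vertices is large, and for every number of vertices when $r$ is large in terms of $k$. Thus Kir\'aly's covering bound $\lceil r/k\rceil$ does not extend to partitions, which answers a question of Fujita, Furuya, Gy\'arf\'as and T\'oth (2012). Two parts always suffice if and only if $r\le k+1$. The proofs use a layered coloring, the Haxell--Kohayakawa method, and a random sampling lemma.
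\end{abstract}

\maketitle

%------------------------------------------------------------------
\section{Introduction}
%------------------------------------------------------------------

Kir\'aly's theorem~\cite{Kiraly} states that for $k\ge3$, in every $r$-coloring of the edges of the complete $k$-uniform hypergraph $K_n^k$, the vertices can be covered by
\begin{equation}\label{eq:kiraly}
  \lceil r/k\rceil
\end{equation}
monochromatic connected sets, and that this bound is sharp. Here a set is \emph{connected in color $i$} if the edges of color $i$ contained in it form a connected hypergraph on that set. A single vertex is connected in every color. The case $r\le k$ is due to Gy\'arf\'as~\cite{Gy}. For graphs, the corresponding problem is the intersecting case of Ryser's conjecture, which predicts $r-1$ sets. That prediction is correct for $r\le5$ (see~\cite{DKMS}), and counterexamples for large $r$ were announced recently~\cite{OpenAI}.

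Let $\tp_r(K_n^k)$ be the least $t$ such that every $r$-coloring of $K_n^k$ admits a \emph{partition} of the vertices into at most $t$ monochromatic connected sets. For large complete graphs, disjointness costs little: Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP} proved $\tp_3(K_n^2)\le2$, and Haxell and Kohayakawa~\cite{HK} proved $\tp_r(K_n^2)\le r$ for large $n$. Fujita, Furuya, Gy\'arf\'as and T\'oth~\cite{FFGT} raised the partition version of Kir\'aly's theorem. As a test case they asked whether every $6$-colored $K_n^3$ can be partitioned into two monochromatic connected sets. The best earlier bounds we know for large $n$ are the lower bound~\eqref{eq:kiraly} and the upper bound $50rk\log(rk)$ given by S\'ark\"ozy's theorem on loose cycles~\cite{Sarkozy}.

The answer to the question is negative, and the order of growth is $r$ rather than $r/k$. We determine the partition number to within one.

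\begin{theorem}\label{thm:main}
Let $r\ge k\ge3$. For all sufficiently large $n$,
\[
  r-k+1\;\le\;\tp_r(K_n^k)\;\le\;r-k+2 .
\]
The upper bound holds whenever $n\ge r^{3r}$. Moreover, there is $r_0(k)$ such that for $r\ge r_0(k)$ it holds for every $n\ge k$.
\end{theorem}

In particular, a $6$-colored $K_n^3$ can require four parts. For partitions into two parts we find the exact threshold.

\begin{theorem}\label{thm:two}
Let $k\ge3$. Then $\tp_r(K_n^k)\le2$ holds for all $n\ge k$ if and only if $r\le k+1$.
\end{theorem}

The lower bound comes from a coloring built in layers, in which each vertex carries a guess of how the earlier layers will be partitioned. A vertex that guesses correctly cannot be joined to them. The upper bound eliminates one color with each part, until the last $k-1$ colors can be handled by a single part. A sampling lemma (Lemma~\ref{lem:sample}) deals with the values of $n$ that are too small for this.

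%------------------------------------------------------------------
\section{Three lemmas}
%------------------------------------------------------------------

From now on $k\ge3$, and $H$ is an $r$-colored copy of $K_n^k$ with vertex set $V$, where $n\ge k$. A \emph{piece} is a nonempty set that is connected in some color. Isolated vertices count as components, so the components of each color partition $V$. We write $S+v$ for $S\cup\{v\}$, and all logarithms are natural.

A partition \emph{splits} a set $S$ if $S$ meets at least two of its classes. An edge of color $i$ is never split by the components of color $i$. The first lemma is the observation behind the case $r=k$ of~\eqref{eq:kiraly}.

\begin{lemma}[Splitting lemma]\label{lem:split}
Let $\pi_1,\dots,\pi_m$ be partitions of a set $U$, each with at least two classes, where $m\ge2$. Then some subset of $U$ of size at most $m$ is split by all of them.
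\end{lemma}

\begin{proof}
Choose a pair $\{u,v\}$ split by $\pi_1$. If $\pi_2$ does not split it, choose $w$ outside its $\pi_2$-class. Then $\pi_2$ splits both $\{u,w\}$ and $\{v,w\}$, and $\pi_1$ splits at least one of them. So some pair is split by both $\pi_1$ and $\pi_2$. For each further partition, adding at most one element makes it split the set as well.
\end{proof}

\begin{lemma}[Greedy bound]\label{lem:greedy}
Every set of $m\ge1$ vertices of $H$ can be partitioned into at most $r^{1/(k-1)}\log m+k$ pieces.
\end{lemma}

\begin{proof}
Put $\delta=r^{-1/(k-1)}$. Let $U$ be a set of $u\ge k$ vertices and fix $v\in U$. Some color appears on at least $\frac1r\binom{u-1}{k-1}$ of the edges inside $U$ that contain $v$. The union of these edges is a piece. If it has $s+1$ vertices, then
\[
  \frac1r\le\binom{s}{k-1}\Big/\binom{u-1}{k-1}\le\Bigl(\frac{s}{u-1}\Bigr)^{k-1},
\]
so $s+1\ge\delta u$. Remove such pieces until fewer than $k$ vertices remain. This takes at most $\lceil\delta^{-1}\log m\rceil$ steps. Take the remaining vertices as singletons.
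\end{proof}

The third lemma concerns graphs. Let $G$ be a graph on a linearly ordered set $V$ of size $n$, and let $B\subseteq V$. A component $C$ of $G[B]$ \emph{reaches} a vertex $v$ if $v\in C$ or $v$ has a neighbor in $C$. If some component reaches $v$, let $C(v)$ be the one whose least vertex is smallest; otherwise $C(v)$ is undefined. An edge $uv$ of $G$ is \emph{broken} unless $C(u)$ and $C(v)$ are defined and equal.

\begin{lemma}[Sampling lemma]\label{lem:sample}
If $B$ contains each vertex independently with probability $p>0$, then the expected number of broken edges is at most $n/p$.
\end{lemma}

\begin{proof}
For every $X\subseteq V$, fix a breadth-first spanning forest $F(X)$ of $G[X]$, with each tree rooted at the least vertex of its component.

Let $uv$ be an edge of $G$, put $X=B\cup\{u,v\}$, and suppose that $uv\notin F(X)$. We claim that $uv$ is not broken. Let $\rho$ be the root of the tree containing $u$ and $v$. All edges of $G[X]$ at $\rho$ belong to $F(X)$, so $\rho\notin\{u,v\}$. The tree path from $\rho$ to $u$ is a shortest path, so it could contain the neighbor $v$ of $u$ only immediately before $u$. It therefore avoids $v$, and all its vertices other than $u$ lie in $B$. Thus the component of $\rho$ in $G[B]$ reaches $u$, and by symmetry it reaches $v$. Every component of $G[B]$ that reaches $u$ or $v$ lies in the component of $G[X]$ whose least vertex is $\rho$. Hence $C(u)=C(v)$, as claimed.

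Conditioned on $u,v\in B$, the set $B$ has the distribution of $B\cup\{u,v\}$. Therefore
\[
  \Pr[uv\text{ is broken}]\le\Pr\bigl[uv\in F(B\cup\{u,v\})\bigr]=p^{-2}\Pr[uv\in F(B)].
\]
Now sum over all edges. The forest $F(B)$ has at most $\abs B$ edges, so the sum is at most $p^{-2}\cdot pn$.
\end{proof}

%------------------------------------------------------------------
\section{Proof of Theorem~\ref{thm:main}}
%------------------------------------------------------------------

Step~1 proves the lower bound. Steps~2 and~3 prove the upper bound for $n\ge r^{3r}$, and Steps~4--6 treat smaller $n$.

\smallskip\noindent
\textbf{Step 1: a coloring that needs $r-k+1$ pieces.}
Put $q=r-k$; we may assume $q\ge1$. List the $q$-element subsets of $[r]$ as $T_1,\dots,T_m$. We define disjoint layers $V_1,\dots,V_m$ in order. Write $V_{<j}=V_1\cup\dots\cup V_{j-1}$. Each vertex $v\in V_j$ carries a function
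\[
  g_v\colon V_{<j}\to[r],
\]
and $V_j$ is chosen so that every such function is carried by at least $q+1$ of its vertices. (For $j=1$ there is only the empty function.) Let $V$ be the union of the layers. By enlarging $V_m$, we can make $\abs V$ any sufficiently large integer.

Let $e$ be a $k$-subset of $V$. Let $V_i$ be the first layer that it meets, and fix a vertex $x_e\in e\cap V_i$. Give $e$ any color outside
\begin{equation}\label{eq:forbidden}
  T_i\cup\{g_v(x_e): v\in e\setminus V_i\}.
\end{equation}
This is possible because the set~\eqref{eq:forbidden} has at most $q+k-1=r-1$ elements.

Suppose that $V$ is partitioned into at most $q$ pieces. Assign to each piece a color in which it is connected, and let $\varphi(x)$ be the color of the piece containing $x$. Choose $j$ such that $T_j$ contains all values of $\varphi$. At least $q+1$ vertices $v\in V_j$ satisfy $g_v=\varphi|_{V_{<j}}$, so one such $v$ lies in a piece with more than one vertex. This piece contains an edge $e\ni v$ of color $\varphi(v)$.

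Let $V_i$ be the first layer that $e$ meets, so $i\le j$. If $i=j$, then the color of $e$ lies in $T_i$. If $i<j$, then the color of $e$ is $\varphi(v)=\varphi(x_e)=g_v(x_e)$. In both cases it belongs to the set~\eqref{eq:forbidden}, a contradiction.

\smallskip\noindent
\textbf{Step 2: a common neighborhood.}
Now let $H$ be arbitrary with $n\ge r^{3r}$, and put $t=r-k+1$. A \emph{fan of length $s$} consists of distinct colors $c_1,\dots,c_s$ and pairwise disjoint sets $S_1,\dots,S_s,Y$ such that
\begin{itemize}
\item $\abs{S_i}=k-1$ for each $i$, and $\abs Y\ge(n-k+1)/r^s$;
\item $S_i+y$ has color $c_i$ for each $i$ and each $y\in Y$.
\end{itemize}
A fan of length $1$ exists by the pigeonhole principle. Take a fan whose length $s$ is maximal subject to $s\le t$, and put $U=V\setminus(Y\cup S_1\cup\dots\cup S_s)$.

For each $(k-1)$-set $S\subseteq U$, let $\chi(S)$ be a most frequent color among the edges $S+y$ with $y\in Y$. Then
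\begin{equation}\label{eq:maximal}
  s=t,\quad\text{or}\quad \chi(S)\in\{c_1,\dots,c_s\}\text{ for all }S .
\end{equation}
Otherwise we could lengthen the fan by adding some $S$ and keeping only those $y\in Y$ for which $S+y$ has color $\chi(S)$.

Set aside a set $R\subseteq Y$ of size $k-1$. We claim that $Y\setminus R$ has a partition into nonempty sets $Y_0,\dots,Y_s$ such that
\begin{equation}\label{eq:extend}
  \text{for all $S$ and $i$, some $y\in Y_i$ gives an edge $S+y$ of color $\chi(S)$.}
\end{equation}
Let $N(S)$ be the set of $y\in Y\setminus R$ for which $S+y$ has color $\chi(S)$. Since $s+1\le r-1$ and $r^r\le n^{1/3}$, each set $N(S)$, and also $Y\setminus R$ itself, has size at least
\[
  \frac{n-k+1}{r^{r-1}}-(k-1)\ge\frac{n}{r^{r-1}}-k\ge r(n^{2/3}-1).
\]
Place each vertex of $Y\setminus R$ in one of $Y_0,\dots,Y_s$, uniformly and independently. A given one of these sets misses a given $Y_i$ with probability at most $\exp(1-n^{2/3})$. There are at most $n^k$ such events, and $k\le r\le\frac13\log n$. The probability that any of them occurs is at most
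\[
  \exp\bigl(\tfrac13\log^2n+1-n^{2/3}\bigr),
\]
which is less than $1$ because $n\ge3^9$. This proves the claim.

\smallskip\noindent
\textbf{Step 3: eliminating the colors.}
Put $U_0=U$. For $i=1,\dots,s$, let $Q_i$ be the union of all $(k-1)$-sets $S\subseteq U_{i-1}$ with $\chi(S)=c_i$, and put
\[
  U_i=U_{i-1}\setminus Q_i,\qquad P_i=S_i\cup Y_i\cup Q_i .
\]
The sets $P_i$ are disjoint, and $P_i$ is connected in color $c_i$ by~\eqref{eq:extend}. No $(k-1)$-set $S\subseteq U_s$ has $\chi(S)\in\{c_1,\dots,c_s\}$.

If $U_s$ is nonempty, we cover it by one more piece inside $U_s\cup Y_0\cup R$.

\smallskip
\emph{Case 1: $\abs{U_s}<k$.} Add vertices of $R$ to $U_s$ to form a $k$-set. This set is an edge, and hence a piece.

\smallskip
\emph{Case 2: $\abs{U_s}\ge k$.} By~\eqref{eq:maximal} we have $s=t$, so the set $D=[r]\setminus\{c_1,\dots,c_s\}$ has $k-1\ge2$ elements. For each color in $D$, its components in $H[U_s\cup Y_0]$ induce a partition of $U_s$. Suppose that all these partitions have at least two classes. By Lemma~\ref{lem:split}, some $(k-1)$-set $S\subseteq U_s$ is split by all of them. But $\chi(S)\in D$, and by~\eqref{eq:extend} the set $S$ lies in an edge of color $\chi(S)$ inside $U_s\cup Y_0$. This is a contradiction. So one monochromatic component of $H[U_s\cup Y_0]$ contains $U_s$, and we take it as our piece.

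\smallskip
Finally, add the unused vertices of $Y_0\cup R$ to $P_1$. Each of them forms an edge of color $c_1$ with $S_1$. We obtain a partition into at most $s+1\le r-k+2$ pieces.

\smallskip\noindent
\textbf{Step 4: a random sample for each color.}
Now let $n\ge k$ be arbitrary, and fix a linear order on $V$. Put
\[
  p=\frac1{2r},\qquad\theta=\bigl\lceil p^{-(k-1)}\log(4rn^2)\bigr\rceil .
\]
Call a family of nonempty sets \emph{wide} if it has $\theta$ pairwise disjoint members. If a family of nonempty sets of size at most $k$ is not wide, then some set of at most $k\theta$ vertices meets all its members: take the union of a maximal disjoint subfamily. We call such a set a \emph{transversal}.

For a color $i$ and distinct vertices $u,v$, let $\cA_i(u,v)$ be the family of $(k-2)$-sets $S$ such that $S\cup\{u,v\}$ is an edge of color $i$. Its members are nonempty because $k\ge3$. Let $G_i$ be the graph of pairs $uv$ for which $\cA_i(u,v)$ is wide.

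Place each vertex, uniformly and independently, in one of $2r$ sets $A_1,B_1,\dots,A_r,B_r$, and put $X_i=A_i\cup B_i$. Define $C_i(v)$ and the broken edges of $G_i$ from the pair $(G_i,B_i)$, as in Lemma~\ref{lem:sample}. Whenever we write $C_i(u)=C_i(v)$, we mean that both sides are defined and equal. Let $\cB_i(u)$ be the family of $(k-1)$-sets $S$ such that $S+u$ is an edge of color $i$ and $C_i(w)=C_i(u)$ for all $w\in S$.

We claim that with positive probability both of the following hold.
\begin{enumerate}
\item[(a)] Every wide family $\cA_i(u,v)$ or $\cB_i(u)$ has a member contained in $X_i$.
\item[(b)] The graphs $G_1,\dots,G_r$ have at most $4r^2n$ broken edges in total.
\end{enumerate}
For (a), fix $i$ and condition on $B_i$. This determines all the families with index $i$. The events $w\in X_i$ remain independent, each with probability at least $p$. So a given wide family has no member in $X_i$ with probability at most $(1-p^{k-1})^\theta\le1/(4rn^2)$. There are at most $rn^2$ families altogether, so (a) fails with probability at most $1/4$. By Lemma~\ref{lem:sample}, the expected total number of broken edges is at most $2r^2n$. By Markov's inequality, (b) fails with probability at most $1/2$. Fix an outcome satisfying (a) and (b).

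\smallskip\noindent
\textbf{Step 5: few colors serve almost all vertices.}
Fix a transversal for each of our families that is not wide. Let $E(u)$ be the union of the transversals chosen for the families $\cB_i(u)$, $i\in[r]$. Let $E(u,v)$ be the corresponding union for the families $\cA_i(u,v)$. Each of these sets has at most $rk\theta$ elements.

Call $u$ \emph{bad for $y$} if $y\in E(u)$ or $uy$ is a broken edge of some $G_i$. By (b) and averaging, there is a vertex $y$ for which at most $8r^2+rk\theta$ vertices are bad. Fix such a $y$. Say that color $i$ \emph{serves} $u$ if $\cB_i(u)$ is wide and $C_i(u)=C_i(y)$.

Divide $[r]$ into sets $I_1,\dots,I_{k-1}$ of size at most $\lceil r/(k-1)\rceil$. Let $W_j$ be the set of vertices $u\ne y$ that are not bad for $y$ and are served by no color in $I_j$. We claim that
\begin{equation}\label{eq:small}
  \abs{W_j}\le k^2(2rk\theta+1)\qquad\text{for some }j.
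\end{equation}
Suppose not, and choose $u_j\in W_j$ uniformly and independently for $j=1,\dots,k-1$. For $j\ne l$, the event
\[
  u_l\in\{u_j\}\cup E(u_j)\cup E(u_j,y)
\]
has probability less than $k^{-2}$. So there is a choice for which none of these events occurs. Then $e=\{y,u_1,\dots,u_{k-1}\}$ is an edge. Let $i$ be its color.

For each $j$, the set $e\setminus\{u_j,y\}$ belongs to $\cA_i(u_j,y)$ and misses $E(u_j,y)$. So this family is wide, that is, $u_jy\in G_i$. This edge is not broken, and hence $C_i(u_j)=C_i(y)$ for all $j$. It follows that $e\setminus\{u_j\}$ belongs to $\cB_i(u_j)$. It misses $E(u_j)$, by the choice of the $u_l$ and because $u_j$ is not bad for $y$. So $\cB_i(u_j)$ is wide too. Thus color $i$ serves every $u_j$, which is impossible for the index $j$ with $i\in I_j$. This proves~\eqref{eq:small}.

\smallskip\noindent
\textbf{Step 6: assembling the pieces.}
Fix $j$ as in~\eqref{eq:small}, and consider a color $i\in I_j$ for which $C_i(y)$ is defined. By (a), any two vertices of $X_i$ that are adjacent in $G_i$ lie in a common edge of color $i$ inside $X_i$. Hence one component $L_i$ of color $i$ in $H[X_i]$ contains $C_i(y)$, and it also contains every $w\in X_i$ with $C_i(w)=C_i(y)$. The pieces $L_i$ are disjoint, since the sets $X_i$ are.

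If color $i$ serves $u$, then (a) gives a member $S$ of $\cB_i(u)$ inside $X_i$, and therefore inside $L_i$. So every vertex that is served by a color in $I_j$, and is not already in one of the pieces, can be added to one of them. We now have at most $\lceil r/(k-1)\rceil$ disjoint pieces. The number of uncovered vertices is at most
\[
  1+8r^2+rk\theta+\abs{W_j}=O_k\bigl(r^k\log(rn)\bigr).
\]
Applying Lemma~\ref{lem:greedy} to these vertices gives
\begin{equation}\label{eq:alln}
  \tp_r(K_n^k)\le\Bigl\lceil\frac r{k-1}\Bigr\rceil+O_k\Bigl(r^{1/(k-1)}(\log r+\log\log n)\Bigr).
\end{equation}
For $n<r^{3r}$, the right side is at most $r/2+O_k(\sqrt r\log r)$. This is less than $r-k+2$ once $r$ is large in terms of $k$. Together with Step~3, this completes the proof. \qed

%------------------------------------------------------------------
\section{Proof of Theorem~\ref{thm:two}}
%------------------------------------------------------------------

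If $r\ge k+2$, then Theorem~\ref{thm:main} gives a coloring that needs three pieces. For the converse, we may take $r=k+1$, allowing unused colors. We use induction on $n$. If some color has only one component, as happens when $n=k$, then one piece suffices. So assume that every color has at least two components.

\smallskip\noindent
\textbf{Step 1: components with disjoint complements.}
Give each vertex $v$ the vector $(v_1,\dots,v_{k+1})$, where $v_i$ is its component in color $i$. Two such vectors differ in at most two coordinates. Otherwise some pair would be split by three colors. By adding at most one vertex for each of the other $k-2$ colors, we would obtain a set of at most $k$ vertices split by every color. No edge could contain this set.

We claim that there is a vector $z$ of components from which every vertex differs in at most one coordinate. This is clear unless some $u$ and $v$ differ in two coordinates, say the first two.

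For each $i\ge3$ there is a vertex $w$ with $w_i\ne u_i=v_i$. Any such $w$ has at most one further difference from $u$, and at most one from $v$. Hence $(w_1,w_2)$ is $(u_1,v_2)$ or $(v_1,u_2)$, and $w_l=u_l$ for all $l\ge3$ other than $i$. Two such vertices with different values of $i$ already differ in two coordinates, so they agree in the first two. There are at least two values of $i$, so all these vertices $w$ begin with the same pair. Let $z$ consist of this pair followed by $u_3,\dots,u_{k+1}$.

Each of the vertices $w$ differs from $z$ in one coordinate. Every other vertex agrees with $z$ from the third coordinate on. Comparing it with one of the vertices $w$ shows that it differs from $z$ in at most one of the first two. This proves the claim.

Let $Z_i$ be the complement of the component $z_i$. The sets $Z_1,\dots,Z_{k+1}$ are nonempty and pairwise disjoint. An edge that meets both $Z_l$ and its complement cannot have color $l$, so
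\begin{equation}\label{eq:forced}
  \text{an edge with one vertex in each $Z_l$, $l\ne i$, has color $i$.}
\end{equation}

\smallskip\noindent
\textbf{Step 2: deleting a vertex from each complement.}
If some $Z_i$ is a single vertex, then $z_i$ and $Z_i$ are the required pieces. Otherwise delete one vertex $x_i$ from each $Z_i$, leaving nonempty sets $Z_i'$. By induction, the remaining vertices can be partitioned into at most two pieces.

One of these pieces, $P$, meets at least two of the sets $Z_i'$. Let $P$ be connected in color $a$. It meets $z_a$, so it lies in $z_a$. Hence there is a second piece $Q$, and $Z_a'\subseteq Q$. If $Q$ is connected in a color $b\ne a$, then $Q\subseteq z_b$. If not, then $Q$ is connected in color $a$, so $Q=Z_a'$, and we let $b$ be any color other than $a$. In both cases $Z_b'\subseteq P$.

\smallskip\noindent
\textbf{Step 3: restoring the deleted vertices.}
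For each $l\notin\{a,b\}$, choose $y_l\in Z_l'$ and add $x_l$ to the piece that does not contain $y_l$. Add $x_b$ to $P$ and $x_a$ to $Q$. Call the enlarged sets $P^*$ and $Q^*$.

The set $P^*$ contains exactly one of $x_l,y_l$ for each $l\notin\{a,b\}$. By~\eqref{eq:forced}, these $k-1$ vertices form an edge of color $a$ with every vertex of $Z_b$. These edges lie in $P^*$, meet $P$, and cover $P^*\setminus P$, and they form a connected hypergraph. So $P^*$ is connected in color $a$.

In the same way, the $k-1$ corresponding vertices of $Q^*$ together with $Z_a$ form a set that is connected in color $b$, meets $Q$, and contains $Q^*\setminus Q$. If $Q=Z_a'$, this set is all of $Q^*$. Otherwise $Q$ is itself connected in color $b$. In both cases $Q^*$ is a piece. \qed

%------------------------------------------------------------------
\section{Remarks}
%------------------------------------------------------------------

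\begin{remark}[The remaining gap]
For $r=k$ and $r=k+1$, the value of $\tp_r(K_n^k)$ for large $n$ is $r-k+1$, by~\eqref{eq:kiraly} and the two theorems. For $r\ge k+2$ we have not decided between $r-k+1$ and $r-k+2$. In particular, the value for $k=3$ and $r=6$ is $4$ or $5$. The same two values, $r-1$ and $r$, arise for graphs, where the counterexamples of~\cite{OpenAI} give the larger one for infinitely many $r$.
\end{remark}

\begin{remark}[Scope of the lower bound]
The argument for the layered coloring uses only that each vertex of a nontrivial piece lies in an edge of that piece. It therefore applies to every stronger notion of connectivity. It also tolerates exceptional vertices: if each function is carried by $N$ vertices, then any disjoint nontrivial pieces in at most $r-k$ colors miss at least $N$ vertices, however many pieces there are. The construction works unchanged for $k=2$.
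\end{remark}

\begin{remark}[Why the examples are large]
Each layer is exponentially larger than the union of the earlier ones. Some rapid growth is unavoidable. By~\eqref{eq:alln}, for fixed $k\ge3$ and large $r$, a coloring that needs $r-k+1$ pieces must satisfy $\log\log n=\Omega_k\bigl(r^{1-1/(k-1)}\bigr)$.
\end{remark}

\begin{remark}[Where the ingredients come from]
Vertex classes indexed by sets of forbidden colors appear in Kir\'aly's example for~\eqref{eq:kiraly}. Giving a large class every color pattern towards a small one is the known obstruction to tree partitions of complete multipartite graphs; see Kaneko, Kano and Suzuki~\cite{KKS} and~\cite{DKMS}. Our coloring combines and iterates these two devices. The fan and its subdivision adapt the method of Haxell and Kohayakawa~\cite{HK}; see also Bal and DeBiasio~\cite{BD}.

Component vectors are used by Gy\'arf\'as and Kir\'aly~\cite{GK} and by Hawranick and Luo~\cite{HL}. Those papers obtain the value $r-k+1$ in a different problem, that of covering a complete $k$-partite hypergraph in which every vertex sees every color.
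\end{remark}

%------------------------------------------------------------------
\section{Methods}
%------------------------------------------------------------------

The proofs were found and written by Claude (Anthropic). They use no computation and have not been independently refereed. The account of the question in~\cite{FFGT}, and the attribution of proof ideas to~\cite{BD,HK,KKS,Kiraly}, are from memory. Neither theorem depends on a cited result.

\end{document}
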